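# Flow-independent bounds for the Keller–Segel system with saturated sensitivity, up to the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler proved that the three-dimensional Keller–Segel–Stokes system with sensitivity $|S|\le K(1+n)^{-\alpha}$ has global bounded classical solutions if $\alpha>\frac13$. We prove bounds for the signal in $L^\infty$ and for the density in every $L^p$, $p<\infty$, that are uniform over all incompressible flows. They hold in every dimension $N\ge3$ for $\alpha>1-\frac2N$, and at the critical exponent $\alpha=1-\frac2N$ below an explicit mass threshold that depends on neither the domain nor the fluid. This extends Winkler's theorem to the endpoint and to all higher dimensions. It also shows that, in this range, the three-dimensional Keller–Segel–Navier–Stokes system can become singular only if the velocity does.

## 1. Introduction and results

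Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded domain with smooth boundary. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and put
$$a:=1-\frac2N .$$
We study
$$
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot\big(nS(x,n,c)\nabla c\big),\\
c_t+u\cdot\nabla c=\Delta c-c+n,\\
(\nabla n-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0\ \text{ on }\partial\Omega,\qquad (n,c)|_{t=0}=(n_0,c_0).
\end{cases}\tag{1}
$$
The velocity $u$ is either an arbitrary incompressible field or solves
$$
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi+f,\quad \nabla\cdot u=0,\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0. \tag{2}
$$

We assume throughout:

- $S\in C^2(\overline\Omega\times[0,\infty)^2;\mathbb R^{N\times N})$ is bounded and, with $|\cdot|$ the operator norm,
$$\chi:=\limsup_{n\to\infty}\ n^{a}\sup_{x,c}|S(x,n,c)|<\infty .$$
- $n_0\in C^0(\overline\Omega)$ and $c_0\in W^{1,\infty}(\Omega)$ are nonnegative. We put $M:=\int_\Omega n_0$.
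- $\phi\in C^2(\overline\Omega)$, and $f\in C^1(\overline\Omega\times[0,\infty);\mathbb R^N)$ is bounded.
- $u_0\in D(A^\beta)$, where $A=A_r$ is the Stokes operator in $L^r_\sigma(\Omega)$, $1<r<\infty$ and $\frac N{2r}<\beta<1$. If $\kappa\ne0$ we take $N=3$ and $r=2$.

If $|S|\le K(1+n)^{-\alpha}$, then $\chi=0$ for $\alpha>a$, and $\chi\le K$ for $\alpha=a$.

### 1.1 Known results

Without fluid, the exponent $a$ is critical. For $S=(1+n)^{-\alpha}$, all solutions are bounded if $\alpha>a$, and unbounded solutions exist in balls if $\alpha<a$ (Horstmann–Winkler [9], Winkler [20]).

For $N=3$ and Stokes flow ($\kappa=0$), Wang and Xiang [18] proved boundedness for $\alpha>\frac12$. Winkler [21] reached $\alpha>\frac13$ for scalar $S$; see also Zheng [23]. Later work treats matrix-valued $S$ (Winkler [22]), quasilinear diffusion (Cao [3]) and an elliptic signal equation (Le [13]), always with strictly subcritical exponents. For his variant, Le notes that it is unknown even whether $n^{1/3}S(n)\to0$ suffices.

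For $N=3$ and Navier–Stokes flow, global weak solutions exist if $\alpha>\frac13$ (Zheng [23], Ke–Zheng [10]). The basic estimate in [23] controls $\int n^{2\alpha}+\int c^2+\int|u|^2$.

Perturbative results such as [11] require all components of the data to be small. For $N=2$ and $S\equiv1$, Du, Wang and Zhang [6] recently obtained the sharp condition $M<4\pi$. They use the two-dimensional fluid energy to control the effect of the flow on the free energy.

### 1.2 New results

Define
$$
\Sigma_N:=2^{-2/N}\pi N(N-2)\Big(\frac{\Gamma(N/2)}{\Gamma(N)}\Big)^{2/N},\qquad
\mu:=\max_{0\le y\le1}y^{1/2}(1-y)^a=\frac{(2a)^a}{(1+2a)^{a+1/2}},
$$
$$
h(p):=\frac38\sqrt{\frac32}\;\frac{\mu\,p^2}{\sqrt{p-2a}},\qquad p_*:=\max\Big\{1,\frac{8a}3\Big\},\qquad \Lambda_N:=\frac{\Sigma_N}{h(p_*)} .
$$
For example, $\Lambda_3=7.60\ldots$. Our hypothesis is
$$\chi M^{2/N}<\Lambda_N. \tag{H}$$
It holds for every mass if $\chi=0$, and in particular if $\alpha>a$.

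Fix $s\in(N,\infty)$. A *classical solution* of (1) on $[0,T)$ is a pair of nonnegative functions $n,c\in C^{2,1}(\overline\Omega\times(0,T))$ that solves (1) pointwise, with $n\in C^0(\overline\Omega\times[0,T))$ and $c\in C^0([0,T);W^{1,s}(\Omega))$.

**Theorem 1 (arbitrary flows).** *Assume (H). There are constants $C=C(\Omega,S,n_0,c_0)$ and $C_s=C_s(\Omega,S,n_0,c_0)$ with the following property. Let $T\in(0,\infty]$, and let $u\in C^0(\overline\Omega\times[0,T))\cap C^{1,0}(\overline\Omega\times(0,T))$ be any vector field with $\nabla\cdot u=0$ and $u\cdot\nu|_{\partial\Omega}=0$. Then every classical solution of (1) on $[0,T)$ satisfies, for all $t<T$:*

*(a) $\|c(t)\|_\infty\le C$, and $\|n(t)\|_p\le C\,p^{1/(2a)}$ for all $p\in[1,\infty)$.*

*(b) $\int_0^t\int_\Omega\big(|\nabla n|^2+|\nabla c|^2+|nS\nabla c|^2\big)\le C(1+t)$.*

*(c) If $U:=e+\sup_{\sigma<T}\|u(\sigma)\|_s$ is finite, then*
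$$\|\nabla c(t)\|_s\le C_s\,U^{s/(s-N)},\qquad \|n(t)\|_\infty\le C_s(\log U)^{1/(2a)}.$$

No norm of $u$ enters (a) or (b). By summing the exponential series, (a) also bounds $\int_\Omega\exp(\delta n^{2a})$ for some $\delta>0$, uniformly in $t$ and $u$.

**Theorem 2 (Stokes flow).** *Let $N\ge3$ and $\kappa=0$, and assume (H). Then (1)–(2) has a global classical solution with*
$$u\in C^0([0,\infty);D(A^\beta))\cap C^{2,1}(\overline\Omega\times(0,\infty)),\qquad P\in C^{1,0}(\overline\Omega\times(0,\infty)).$$
*It is unique up to adding functions of $t$ to $P$. For every $s<\infty$,*
$$\sup_{t\ge0}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,s}(\Omega)}+\|u(t)\|_\infty\big)<\infty. \tag{3}$$

**Theorem 3 (Navier–Stokes flow).** *Let $N=3$, $r=2$ and $\kappa\in\mathbb R$, and assume (H).*

*(i) The maximal classical solution of (1)–(2) satisfies (a) and (b) on its whole interval of existence $[0,T_{\max})$. If $T_{\max}<\infty$, then*
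$$\int_0^{T_{\max}}\|u(t)\|_q^{2/(1-3/q)}\,dt=\infty\qquad\text{for every }q\in(3,\infty].$$

*(ii) There is $\eta=\eta(\Omega,S,n_0,c_0)>0$ such that $T_{\max}=\infty$ and (3) holds whenever*
$$|\kappa|\big(\|\nabla u_0\|_2+\|\nabla\phi\|_\infty+\sup|f|\big)\le\eta .$$

*(iii) Without any smallness condition on the fluid data, there is a global weak solution satisfying (b), and (a) for a.e. $t$. In particular, $c$ is bounded and $n\in L^\infty((0,\infty);L^p(\Omega))$ for all $p<\infty$.*

A mass restriction at the critical exponent is unavoidable. Let $\omega_N$ be the volume of the unit ball and put
$$\Lambda_N^*:=\frac{N^2(N+2)}{2(N-1)}\,\omega_N^{2/N},\qquad\text{so that }\Lambda_3^*=29.23\ldots$$

**Proposition 4.** *Let $\Omega$ be the unit ball, $u\equiv0$, and $S=\chi(1+n)^{-a}I$. If $\chi M^{2/N}>\Lambda_N^*$, there are smooth data with $\int_\Omega n_0=M$ for which $n$ becomes unbounded in finite or infinite time.*

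By Stirling's formula, $\Lambda_N^*/\Lambda_N$ is bounded in $N$. So (H) is optimal up to an absolute factor.

### 1.3 What is new

The main theorem of [21] is the case of Theorem 2 with $N=3$, $r=2$, scalar $S$ and $\alpha>\frac13$. To my knowledge, the following are new.

1. **The endpoint.** For $N=3$, the condition $|S|=o(n^{-1/3})$ suffices for all data. For $S=(1+n)^{-1/3}$, all solutions with $M\le20.9$ are bounded, in every domain and however large $\|n_0\|_\infty$, $c_0$, $u_0$, $\phi$ and $f$ are. By Proposition 4, this fails for $M\ge159$.
2. **Dimensions $N\ge4$**, with the optimal exponent.
3. **Independence of the flow**, and with it Theorem 3. This is new already for $N=3$ and $\alpha>\frac13$.

We do not claim that $\Lambda_N$ is the exact threshold, or that $\|n\|_\infty$ is bounded independently of $u$. The proof uses that $n$ and $c$ have the same diffusivity, as they do in [21].

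### 1.4 Method

Estimates of $\nabla c$ or $\Delta c$, on which [21] relies, involve the flow. Functionals $\int_\Omega\Phi(n,c)$ are invariant under incompressible transport. For scalar equations this observation goes back to Nash [16]. In chemotaxis it underlies the estimate of $\int n^{2\alpha}+\int c^2$ in [18, 23]. Weighted integrals $\int n^p\psi(c)$ have been used when $c$ is bounded a priori or the sensitivity decays in $c$ [17, 2].

Our new ingredient is a family of functions $\Phi_p(n,c)$, comparable to $n^p+c^{p/a}$, whose dissipation absorbs the cross-diffusion pointwise. We combine it with a Moser–Alikakos iteration [1] in which the iterated function changes with $p$.

## 2. The functional

In Sections 2 and 3, $(n,c,u)$ is as in Theorem 1. Constants $C$ never depend on $u$, $T$, $t$ or $p$. Integrating (1) gives
$$\int_\Omega n(t)=M,\qquad \int_\Omega c(t)\le\max\Big\{M,\int_\Omega c_0\Big\}. \tag{4}$$

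By (H) and the continuity of $h$, we can fix $b>\chi$ and $p_0>p_*$ with
$$b\,h(p_0)\,M^{2/N}<\Sigma_N. \tag{5}$$
Note that $p_0>\max\{1,2a\}$. Since $b>\chi$ and $S$ is bounded, there is $k\ge1$ such that $n|S|\le b(n+k)^{1-a}$ for all arguments. Put
$$m:=n+k,\qquad J:=nS\nabla c,\qquad\text{so that}\qquad |J|\le b\,m^{1-a}|\nabla c|. \tag{6}$$

For $p>\max\{1,2a\}$ let $K=K_p:=\frac38b^2(p-2a)$. For $m>0$ and $c\ge0$ define
$$
\Phi_p(m,c):=\max_{z>0}\Big\{\frac{m\,z^{p-1}}{p-1}+\frac38\,b^2c^2z^{p-2a}-\frac{z^p}{p}\Big\}.
$$
The $z$-derivative of the bracket is $z^{p-1}(m/z+Kc^2z^{-2a}-1)$. So the maximum is attained at the unique positive root $Z=Z_p(m,c)$ of
$$\frac mZ+\frac{Kc^2}{Z^{2a}}=1. \tag{7}$$
By the implicit function theorem, $Z$ is smooth. For $N=4$ it is simply $Z=m+Kc^2$. We write
$$y:=Kc^2Z^{-2a}\in[0,1),\qquad\text{so that}\qquad m=(1-y)Z,\quad c=K^{-1/2}y^{1/2}Z^a. \tag{8}$$

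**Lemma 5.**

*(i) $\partial_m\Phi_p=\frac{1}{p-1}Z^{p-1}$ and $\partial_c\Phi_p=\frac34b^2cZ^{p-2a}$.*

*(ii) $\frac23Z^p\le p^2\Phi_p\le CZ^p$ for all $p\ge p_0$.*

*(iii) $m\le Z\le\max\{2m,(2Kc^2)^{1/(2a)}\}$.*

*(iv) The function $W_p:=K_p^{-1/(2a)}Z_p$ is nonincreasing in $p$, and $W_p\ge c^{1/a}$.*

*Proof.* Part (i) follows from the chain rule, because the $z$-derivative of the bracket vanishes at $Z$. By (8),
$$\frac{p^2\Phi_p}{Z^p}=(1-y)\frac p{p-1}+y\,\frac{2ap}{p-2a}.$$
This gives (ii), since $2a\ge\frac23$. For (iii), use (8) and distinguish $y\le\frac12$ from $y\ge\frac12$. Finally, $W_p$ is the root of $K_p^{-1/(2a)}m/W+c^2W^{-2a}=1$, and $K_p$ increases with $p$. This gives (iv). ∎

From now on these functions are evaluated at $(m(x,t),c(x,t))$.

**Lemma 6.** *Let $p>\max\{1,2a\}$, $E_p(t):=p^2\int_\Omega\Phi_p$ and $v:=Z_p^{p/2}$. Then on $(0,T)$,*
$$E_p'+\frac83\int_\Omega|\nabla v|^2\le\frac83\,b\,h(p)\int_\Omega n^{2/N}v^2. \tag{9}$$

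*Proof.* The transport terms contribute $-\int_\Omega u\cdot\nabla\Phi_p=0$. The boundary conditions therefore give
$$
\frac d{dt}\int_\Omega\Phi_p+\int_\Omega\big(\nabla\partial_m\Phi_p\cdot\nabla m+\nabla\partial_c\Phi_p\cdot\nabla c\big)=\int_\Omega\nabla\partial_m\Phi_p\cdot J+\int_\Omega(n-c)\,\partial_c\Phi_p .
$$
By (7), $m=Z-Kc^2Z^{1-2a}$. Hence
$$\nabla m=D\,\nabla Z-2KcZ^{1-2a}\nabla c,\qquad D:=1-(1-2a)y\in\big[\tfrac23,2\big]. \tag{10}$$
Using Lemma 5(i) and $\frac34b^2(p-2a)=2K$, we find
$$
\begin{aligned}
\nabla\partial_m\Phi_p\cdot\nabla m&=DZ^{p-2}|\nabla Z|^2-2KcZ^{p-1-2a}\,\nabla Z\cdot\nabla c,\\
\nabla\partial_c\Phi_p\cdot\nabla c&=\tfrac34b^2Z^{p-2a}|\nabla c|^2+2KcZ^{p-1-2a}\,\nabla Z\cdot\nabla c .
\end{aligned}
$$
The mixed terms cancel, and we obtain the identity
$$
\begin{aligned}
\frac d{dt}\int_\Omega\Phi_p&+\int_\Omega DZ^{p-2}|\nabla Z|^2+\frac34b^2\int_\Omega Z^{p-2a}|\nabla c|^2\\
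&=\int_\Omega Z^{p-2}\nabla Z\cdot J+\frac34b^2\int_\Omega Z^{p-2a}c\,(n-c).
\end{aligned}\tag{11}
$$

By (6), (8) and the inequality $XY\le\frac34X^2+\frac13Y^2$,
$$
\begin{aligned}
Z^{p-2}|\nabla Z||J|&\le b(1-y)^{1-a}Z^{p-1-a}|\nabla Z||\nabla c|\\
&\le\tfrac34b^2Z^{p-2a}|\nabla c|^2+\tfrac13(1-y)^{2-2a}Z^{p-2}|\nabla Z|^2 .
\end{aligned}
$$
Moreover, $D-\frac13(1-y)^{2-2a}\ge\frac23$. For $N\ge4$ this holds because $D\ge1$. For $N=3$ it holds because $D=1-\frac y3$ and $(1-y)^{4/3}\le1-y$.

For the last term of (11), we use $n=n^an^{2/N}\le(1-y)^aZ^an^{2/N}$ and (8):
$$
\frac34b^2Z^{p-2a}c\,n\le\frac34b^2K^{-1/2}\mu\,Z^pn^{2/N}=\sqrt{\frac32}\,\frac{b\mu}{\sqrt{p-2a}}\,Z^pn^{2/N}.
$$
Altogether,
$$\frac d{dt}\int_\Omega\Phi_p+\frac23\int_\Omega Z^{p-2}|\nabla Z|^2\le\sqrt{\frac32}\,\frac{b\mu}{\sqrt{p-2a}}\int_\Omega n^{2/N}Z^p .$$
Multiplying by $p^2$ and using $p^2Z^{p-2}|\nabla Z|^2=4|\nabla v|^2$ gives (9). ∎

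## 3. Proof of Theorem 1

Let $2^*=\frac{2N}{N-2}$. We use Cherrier's inequality [4]: for each $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(\Omega)$ with
$$\|v\|_{2^*}^2\le(\Sigma_N^{-1}+\varepsilon)\|\nabla v\|_2^2+C_\varepsilon\|v\|_2^2\qquad\text{for all }v\in H^1(\Omega). \tag{12}$$

### Step 1: a bound in $L^{p_0}$

Take $p=p_0$. Hölder's inequality and (4) give $\int_\Omega n^{2/N}v^2\le M^{2/N}\|v\|_{2^*}^2$. Insert this in (9) and apply (12) with $\varepsilon$ small. By (5) and Lemma 5(ii), there is $\delta>0$ such that
$$E_{p_0}'+E_{p_0}+\delta\|\nabla v\|_2^2\le C\|v\|_2^2 .$$
By Lemma 5(iii) and (4),
$$\int_\Omega v^{2a/p_0}=\int_\Omega Z^a\le\int_\Omega(2m)^a+\sqrt{2K_{p_0}}\int_\Omega c\le C.$$
Since $0<2a/p_0<2<2^*$, Hölder's inequality yields $\|v\|_2\le C\|v\|_{2^*}^{\vartheta}$ with some $\vartheta\in(0,1)$. By (12) and Young's inequality, it follows that $\|v\|_2^2\le\varepsilon\|\nabla v\|_2^2+C(\varepsilon)$ for every $\varepsilon>0$.

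Thus $E_{p_0}'+E_{p_0}\le C$. Since $E_{p_0}$ is continuous at $t=0$,
$$\sup_{t<T}\|n(t)\|_{p_0}\le\sup_{t<T}\|Z_{p_0}(t)\|_{p_0}\le C. \tag{13}$$

### Step 2: proof of (a)

Define $q$ by $\frac2q=1-\frac2{Np_0}$. Then $2<q<2^*$, because $p_0>1$. Let $p\ge p_0$ and $v=Z_p^{p/2}$. By (13),
$$\int_\Omega n^{2/N}v^2\le\|n\|_{p_0}^{2/N}\|v\|_q^2\le C\|v\|_q^2 .$$
Also $h(p)\le Cp^2$ and $E_p\le C\|v\|_q^2$. So (9) gives
$$E_p'+E_p+\tfrac83\|\nabla v\|_2^2\le Cp^2\|v\|_q^2 .$$
Since $q<2^*$, the Gagliardo–Nirenberg and Young inequalities provide $\ell>0$ such that
$$\|v\|_q^2\le\varepsilon\|\nabla v\|_2^2+C\varepsilon^{-\ell}\|v\|_1^2\qquad\text{for all }\varepsilon\in(0,1].$$
Take $\varepsilon$ to be a small fixed multiple of $p^{-2}$ and put $L:=2+2\ell$. Then
$$E_p'+E_p\le Cp^L\Big(\int_\Omega Z_p^{p/2}\Big)^2. \tag{14}$$

Let $p_j:=2^jp_0$ and
$$X_j:=\max\Big\{\|W_{p_0}(0)\|_\infty,\ \sup_{t<T}\|W_{p_j}(t)\|_{p_j}\Big\}.$$
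By (13), $X_0\le C$. Let $p=p_j$ with $j\ge1$, and put $\widetilde E:=K_p^{-p/(2a)}E_p$. From (14) and Lemma 5(iv),
$$\widetilde E'+\widetilde E\le Cp^L\Big(\int_\Omega W_p^{p/2}\Big)^2\le Cp^L\Big(\int_\Omega W_{p/2}^{p/2}\Big)^2\le Cp^LX_{j-1}^p .$$
By Lemma 5(ii) and (iv),
$$\widetilde E\ge\frac23\int_\Omega W_p^p\qquad\text{and}\qquad\widetilde E(0)\le C|\Omega|X_{j-1}^p .$$
Hence $X_j\le(Cp_j^L)^{1/p_j}X_{j-1}$ with some $C\ge1$. The product $\prod_j(Cp_j^L)^{1/p_j}$ converges, so $\sup_jX_j\le C$.

Lemma 5(iii) and (iv) now give
$$\|c^{1/a}(t)\|_{p_j}\le C,\qquad \|n(t)\|_{p_j}\le CK_{p_j}^{1/(2a)}\le Cp_j^{1/(2a)} .$$
Letting $j\to\infty$ bounds $\|c(t)\|_\infty$. For any $p\ge1$ there is $j$ with $p\le p_j\le2p_0p$, so Hölder's inequality completes the proof of (a).

### Step 3: proof of (b)

Use (11) with $p=2$. By (a) and Lemma 5(iii), its last integral is bounded above. We also have $|J|\le bZ^{1-a}|\nabla c|$ and $D\ge\frac23$. The inequality $XY\le\frac12X^2+\frac12Y^2$ therefore gives
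$$\frac d{dt}\int_\Omega\Phi_2+\frac16\int_\Omega|\nabla Z|^2+\frac{b^2}4\int_\Omega Z^{2-2a}|\nabla c|^2\le C.$$
Integrate in time and use $\Phi_2\ge0$. This controls $J$, and also $\nabla c$ because $Z\ge1$. It controls $\nabla n$ because (8) and (10) imply
$$|\nabla n|\le2|\nabla Z|+2\sqrt{K_2}\,Z^{1-a}|\nabla c|.$$

### Step 4: proof of (c)

Put $\gamma:=\frac12-\frac N{2s}>0$. For $0<t\le1$, the Neumann heat semigroup satisfies the following standard estimates (see [19, Lemma 1.3]):
$$
\begin{aligned}
\|e^{t\Delta}w\|_\infty&\le Ct^{-\frac N{2p}}\|w\|_p &&(1\le p\le\infty),\\
\|\nabla e^{t\Delta}w\|_{q_2}&\le Ct^{-\frac12-\frac N2(\frac1{q_1}-\frac1{q_2})}\|w\|_{q_1}&&(1\le q_1\le q_2<\infty),\\
\|\nabla e^{t\Delta}w\|_s&\le C\|\nabla w\|_s,\\
\|e^{t\Delta}\nabla\cdot F\|_\infty&\le Ct^{\gamma-1}\|F\|_s .
\end{aligned}\tag{15}
$$
The first constant is independent of $p$, by interpolation between $p=1$ and $p=\infty$. The operator $e^{t\Delta}\nabla\cdot$ is defined as the adjoint of $-\nabla e^{t\Delta}$, so the last estimate is dual to the second. With this definition, Duhamel's formula represents the solutions of $n_t=\nabla\cdot(\nabla n-F)$ with $(\nabla n-F)\cdot\nu=0$.

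In this step constants may depend on $s$. Fix $T'<T$ and let
$$G:=\sup_{t\le T'}\|\nabla c(t)\|_s<\infty,\qquad H:=\sup_{t\le T'}\|n(t)\|_\infty<\infty .$$
For $\tau\in(0,1]$, apply Duhamel's formula to $c$ on $[\max\{0,t-\tau\},t]$. By (a), (15) and $\|u\cdot\nabla c\|_{s/2}\le UG$,
$$G\le C_1\big(\tau^{-1/2}+\tau^\gamma UG\big)$$
with some $C_1\ge1$. Choosing $\tau^\gamma=(2C_1U)^{-1}$ gives $G\le CV$, where
$$V:=U^{1/(2\gamma)}=U^{s/(s-N)}\ge U\ge e.$$

It follows that $F:=nS\nabla c+nu$ satisfies $\|F\|_s\le CVH$ on $[0,T']$. Duhamel's formula for $n$, together with (a) and (15), gives for all $\tau\in(0,1]$ and $p\ge1$
$$H\le\|n_0\|_\infty+C_2\,\tau^{-\frac N{2p}}p^{\frac1{2a}}+C_2\,\tau^\gamma VH$$
with some $C_2\ge1$. Choose $\tau^\gamma=(2C_2V)^{-1}$ and $p=\log V$. Then $\tau^{-N/(2p)}\le(2eC_2)^{N/(2\gamma)}$, and hence $H\le C(\log U)^{1/(2a)}$. Letting $T'\uparrow T$ finishes the proof. ∎

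## 4. The coupled problem

We use the following facts from [8]. The operator $-A$ generates an analytic semigroup on $L^r_\sigma$. For some $\lambda>0$ and $0\le\theta<1$ it satisfies $\|A^\theta e^{-tA}\|\le C_\theta t^{-\theta}e^{-\lambda t}$. Moreover, $D(A^\theta)$ embeds in the Bessel potential space $H^{2\theta,r}$. In particular, $D(A^\beta)\hookrightarrow C^0(\overline\Omega)$.

For $\varepsilon\ge0$ let $Y_\varepsilon:=(1+\varepsilon A)^{-1}$. Let $(2_\varepsilon)$ denote (2) with $(u\cdot\nabla)u$ replaced by $(Y_\varepsilon u\cdot\nabla)u$. This is the usual Yosida regularization, and $(2_0)$ is (2). Write $g:=n\nabla\phi+f$.

### 4.1 Local theory

The next lemma is standard; compare [21, Lemma 2.1]. We give the argument because we allow any $N$ and matrix-valued $S$.

**Lemma 7.** *Problem (1), $(2_\varepsilon)$ has a unique maximal classical solution on an interval $[0,T_{\max})$, with $u$ and $P$ in the local-in-time versions of the classes in Theorem 2. If $T_{\max}<\infty$, then $\|n\|_\infty+\|c\|_{W^{1,s}}+\|A^\beta u\|_r$ is unbounded on $[0,T_{\max})$.*

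*Proof.* Extend $S$ to a $C^2$ function on $\overline\Omega\times\mathbb R^2$. With $\mathcal P$ the Helmholtz projection, consider
$$
\begin{aligned}
n(t)&=e^{t\Delta}n_0-\int_0^te^{(t-\sigma)\Delta}\nabla\cdot(nS\nabla c+nu)\,d\sigma,\\
c(t)&=e^{t\Delta}c_0+\int_0^te^{(t-\sigma)\Delta}(n-c-u\cdot\nabla c)\,d\sigma,\\
u(t)&=e^{-tA}u_0+\int_0^te^{-(t-\sigma)A}\mathcal P\big(g-\kappa(Y_\varepsilon u\cdot\nabla)u\big)\,d\sigma .
\end{aligned}
$$
The three expressions in parentheses are Lipschitz on bounded subsets of $\mathcal X:=C^0(\overline\Omega)\times W^{1,s}\times D(A^\beta)$, with values in $L^s$, $L^s$ and $L^r$ respectively. For $\kappa\neq0$ this uses $D(A^\beta)\hookrightarrow L^\infty\cap H^1$.

By (15) and the Stokes estimates, all time singularities are integrable. The contraction principle gives a unique solution in $C^0([0,T];\mathcal X)$, with $T$ depending on the initial data only through their norm in $\mathcal X$. This yields the maximal solution and the continuation criterion. Classical solutions satisfy the integral equations, so they are unique.

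We next prove regularity on compact subintervals of $(0,T_{\max})$. Since $F=nS\nabla c+nu$ is bounded in $L^s$ with $s>N$, the function $n$ is Hölder continuous [12].

The forcing of the Stokes equation is bounded. This is clear if $\kappa=0$. If $\kappa\ne0$, it is first bounded in some $L^q$ with $q>3$, because $\beta>\frac34$, and the smoothing of $e^{-tA_q}$ then bounds $\nabla u$. Consequently $u$ and $\nabla u$ are Hölder continuous, and so is the forcing.

By [15, Theorem 4.3.1], there is $\theta>0$ such that for every $q<\infty$ the derivative $u_t$ is continuous in $L^q$ and bounded in $(L^q_\sigma,D(A_q))_{\theta,\infty}$. For large $q$ this space embeds in $C^\theta(\overline\Omega)$. Schauder estimates for the stationary Stokes system [7, Chapter IV] and interpolation now give $u\in C^{2,1}$ and $P\in C^{1,0}$.

Parabolic Schauder theory [12] gives $c\in C^{2+\theta,1+\theta/2}$, after decreasing $\theta$ if necessary. Then $F$ is Hölder continuous, so $n\in C^{1+\theta,(1+\theta)/2}$ by the gradient estimate for conormal problems [14]. Hence $nS\nabla c\in C^{1+\theta,(1+\theta)/2}$. Schauder theory for the inhomogeneous Neumann problem then gives $n\in C^{2+\theta,1+\theta/2}$.

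Finally, testing with the negative part $n_-$ gives, on every interval $(0,T')$ with $T'<T_{\max}$,
$$\tfrac12\tfrac d{dt}\|n_-\|_2^2+\|\nabla n_-\|_2^2\le\|S\nabla c\|_s\|n_-\|_{\frac{2s}{s-2}}\|\nabla n_-\|_2\le\|\nabla n_-\|_2^2+C\|n_-\|_2^2 .$$
So $n\ge0$, and then $c\ge0$ by the maximum principle. ∎

Under (H), Theorem 1 applies to this solution. By (a), for every $q<\infty$,
$$\sup_{t<T_{\max}}\|g(t)\|_q\le C(q,\Omega,S,n_0,c_0)\big(\|\nabla\phi\|_\infty+\sup|f|\big). \tag{16}$$
By (a), (c) and Lemma 7,
$$\sup_{t<T_{\max}}\|A^\beta u(t)\|_r<\infty\quad\Longrightarrow\quad T_{\max}=\infty\ \text{ and (3) holds.} \tag{17}$$
By uniqueness and (17), the solution and $T_{\max}$ do not depend on the choice of $s$.

### 4.2 Proof of Theorem 2

For $\kappa=0$, the integral equation for $u$ gives
$$\|A^\beta u(t)\|_r\le C\|A^\beta u_0\|_r+C\sup_{\sigma<T_{\max}}\|g(\sigma)\|_r\int_0^\infty\sigma^{-\beta}e^{-\lambda\sigma}\,d\sigma .$$
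The right-hand side is finite by (16), so (17) applies. ∎

### 4.3 Proof of Theorem 3

We first show that, for every $\varepsilon\ge0$,
$$\sup_{t<T_{\max}}\|\nabla u(t)\|_2<\infty\quad\Longrightarrow\quad T_{\max}=\infty\ \text{ and (3) holds.} \tag{18}$$
Fix $\beta'\in(\frac34,\beta)$. If $\|\nabla u\|_2$ is bounded, then so is $\|u\|_2$, and interpolation gives
$$\|(Y_\varepsilon u\cdot\nabla)u\|_2\le C\|Y_\varepsilon u\|_\infty\le C\|A^{\beta'}u\|_2\le C\|A^\beta u\|_2^{\beta'/\beta}.$$
By the integral equation and (16), the quantity $X:=\sup_{t\le T'}\|A^\beta u(t)\|_2$ satisfies $X\le C+CX^{\beta'/\beta}$, with $C$ independent of $T'<T_{\max}$. So (17) implies (18).

Next, for $q\in(3,\infty]$ we have
$$\|(Y_\varepsilon u\cdot\nabla)u\|_2\le C\|Y_\varepsilon u\|_q\|\nabla u\|_2^{1-3/q}\|Au\|_2^{3/q}.$$
Testing $(2_\varepsilon)$ with $Au$ and using Young's inequality therefore gives
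$$\frac d{dt}\|\nabla u\|_2^2+\frac12\|Au\|_2^2\le2\|g\|_2^2+C(q,\Omega)\,\|\kappa Y_\varepsilon u\|_q^{2/(1-3/q)}\|\nabla u\|_2^2. \tag{19}$$

**(i)** Take $\varepsilon=0$. The bounds (a) and (b) hold by Theorem 1. Suppose that $T_{\max}$ and the integral in (i) were both finite. Then (16), (19) and Gronwall's lemma would bound $\|\nabla u\|_2$, contradicting (18).

**(ii)** By Theorem 2 we may assume $\kappa\ne0$. Take $\varepsilon=0$ and $q=6$ in (19), and put $\xi:=\kappa^2\|\nabla u\|_2^2$. By (16) and the Sobolev and Poincaré inequalities,
$$\xi'+\lambda_0\xi\le C_3\xi^3+C_3\eta^2,\qquad \xi(0)\le\eta^2,$$
where $\lambda_0,C_3>0$ depend only on $\Omega,S,n_0,c_0$. Let $\xi_*:=(\lambda_0/(2C_3))^{1/2}$, and choose $\eta$ with
$$\eta^2<\min\Big\{\xi_*,\frac{\lambda_0\xi_*}{2C_3}\Big\}.$$
Then $\xi'<0$ whenever $\xi=\xi_*$. Hence $\xi<\xi_*$ throughout, and (18) applies.

**(iii)** By a global weak solution we mean a triple with
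$$0\le n,c\in L^2_{loc}([0,\infty);H^1),\qquad u\in L^\infty((0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H_0^1)$$
that satisfies
$$
\begin{aligned}
\iint n\psi_t+\int_\Omega n_0\psi(0)&=\iint(\nabla n-nS\nabla c-nu)\cdot\nabla\psi,\\
\iint c\psi_t+\int_\Omega c_0\psi(0)&=\iint(\nabla c-cu)\cdot\nabla\psi+\iint(c-n)\psi,\\
\iint u\cdot\zeta_t+\int_\Omega u_0\cdot\zeta(0)&=\iint(\nabla u-\kappa\,u\otimes u):\nabla\zeta-\iint g\cdot\zeta
\end{aligned}
$$
for all $\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$ and all solenoidal $\zeta\in C_c^\infty(\Omega\times[0,\infty);\mathbb R^3)$.

For $\varepsilon>0$ let $(n_\varepsilon,c_\varepsilon,u_\varepsilon)$ be the solution from Lemma 7. Testing $(2_\varepsilon)$ with $u_\varepsilon$ and using (16) gives
$$\|u_\varepsilon(t)\|_2\le C,\qquad\int_0^t\|\nabla u_\varepsilon\|_2^2\le C(1+t),$$
uniformly in $\varepsilon$. In particular $\|Y_\varepsilon u_\varepsilon\|_\infty\le C(\varepsilon)$. So (19) with $q=\infty$ and (18) show that these solutions are global. They satisfy (a) and (b) uniformly in $\varepsilon$.

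Fix $T<\infty$. All three components are bounded in $L^2(0,T;H^1)$. The products $n_\varepsilon u_\varepsilon$ and $c_\varepsilon u_\varepsilon$ are bounded in $L^2(\Omega\times(0,T))$, by (a) and the embedding $H^1\hookrightarrow L^6$. With (b), this bounds $\partial_tn_\varepsilon$ and $\partial_tc_\varepsilon$ in $L^2(0,T;(H^1)^*)$. Since
$$\|Y_\varepsilon u_\varepsilon\otimes u_\varepsilon\|_2\le C\|u_\varepsilon\|_2^{1/2}\|\nabla u_\varepsilon\|_2^{3/2},$$
the derivative $\partial_tu_\varepsilon$ is bounded in $L^{4/3}(0,T;(H_0^1\cap L^2_\sigma)^*)$.

By the Aubin–Lions lemma and a diagonal argument, there is a sequence $\varepsilon\to0$ along which $(n_\varepsilon,c_\varepsilon,u_\varepsilon)\to(n,c,u)$ almost everywhere, strongly in $L^2(\Omega\times(0,T))$ and weakly in $L^2(0,T;H^1)$, for every $T$. Then $Y_\varepsilon u_\varepsilon\to u$ strongly in $L^2(\Omega\times(0,T))$. Since $S$ is bounded and continuous, also $n_\varepsilon S(x,n_\varepsilon,c_\varepsilon)\to nS(x,n,c)$ strongly in that space.

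We may therefore pass to the limit in every term of the weak formulation. The bounds (a) and (b) persist by lower semicontinuity. ∎

## 5. Proof of Proposition 4

We follow the energy method of [9, 20]; see [5] for a related critical problem. The purpose here is only to obtain the explicit constant.

Write $S(n)=\chi(1+n)^{-a}$. Define $\Psi$ and $Q$ by
$$\Psi''(n)=\frac1{nS(n)},\quad\Psi(1)=\Psi'(1)=0,\qquad Q(n):=\int_0^n\frac{d\sigma}{S(\sigma)} .$$
Both are nonnegative and continuous on $[0,\infty)$. Put
$$\mathcal F(n,c):=\int_\Omega\Psi(n)-\int_\Omega nc+\frac12\int_\Omega\big(|\nabla c|^2+c^2\big).$$
Along solutions, $n>0$ for $t>0$ by the strong maximum principle, and
$$\frac d{dt}\mathcal F=-\int_\Omega c_t^2-\int_\Omega\frac{|\nabla n-nS(n)\nabla c|^2}{nS(n)}. \tag{20}$$

**Bounded solutions accumulate at steady states.** Take radial data of mass $M$, and suppose that $n$ is bounded. Then $c$ is bounded in $W^{1,s}$, so the solution is global. It is radial by uniqueness. The estimates in the proof of Lemma 7, applied on time intervals of fixed length, show that $\{(n,c)(t):t\ge1\}$ is precompact in $C^2(\overline\Omega)^2$.

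Since $\mathcal F$ is bounded below along the solution, the right-hand side of (20) tends to zero along some sequence $t_j\to\infty$. A subsequential limit $(\bar n,\bar c)$ is radial and nonnegative, and it satisfies
$$-\Delta\bar c+\bar c=\bar n,\qquad\nabla Q(\bar n)=\bar n\nabla\bar c,\qquad\partial_\nu\bar c=0,\qquad\int_\Omega\bar n=\int_\Omega\bar c=M .$$
Moreover, $\mathcal F(\bar n,\bar c)\le\mathcal F(n_0,c_0)$.

**Such steady states have energy bounded below.** Multiply the first equation by $x\cdot\nabla\bar c$. By radial symmetry $\nabla\bar c=0$ on $\partial\Omega$, so we obtain the Pohozaev identity
$$\frac{N-2}2\int_\Omega|\nabla\bar c|^2+\frac N2\int_\Omega\bar c^2=N\int_\Omega Q(\bar n)+\int_{\partial\Omega}\Big(\frac{\bar c^2}2-Q(\bar n)\Big).$$
For $0<\varrho\le1$ we have
$$N\omega_N\varrho^{N-1}|\bar c'(\varrho)|=\Big|\int_{|x|<\varrho}(\bar c-\bar n)\Big|\le M .$$
Together with $\int_\Omega\bar c=M$, this gives $\bar c\le CM$ on $\partial\Omega$. Since $\int_\Omega\bar n\bar c=\int_\Omega(|\nabla\bar c|^2+\bar c^2)$, it follows that
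$$\mathcal F(\bar n,\bar c)=\int_\Omega\Psi(\bar n)-\frac12\int_\Omega\big(|\nabla\bar c|^2+\bar c^2\big)\ge\int_\Omega\Big(\Psi-\frac Qa\Big)(\bar n)-CM^2 .$$
The function $\Psi-Q/a$ is convex, because
$$\chi\,(\Psi-Q/a)''(n)=\frac{(1+n)^a}n-(1+n)^{a-1}>0 .$$
It therefore lies above an affine function. Hence $\mathcal F(\bar n,\bar c)\ge-C_*$, where $C_*$ depends only on $N$, $\chi$ and $M$.

**There are data with energy below $-C_*$.** On $\mathbb R^N$ let $\rho:=\frac M{\omega_N}\mathbf 1_{\{|x|<1\}}$, and let $\psi$ be its Newtonian potential. Then
$$\int\rho\psi=\int|\nabla\psi|^2=\frac{2M^2}{\omega_N(N^2-4)} .$$
Consider
$$\mathcal E_\varepsilon(\rho,\psi):=\frac{1+\varepsilon}{a(1+a)\chi}\int\rho^{1+a}-\int\rho\psi+\frac12\int|\nabla\psi|^2 .$$
We have
$$\mathcal E_0(\rho,\psi)=\frac{M^{1+a}\omega_N^{-a}}{a(1+a)\chi}-\frac{M^2}{\omega_N(N^2-4)},$$
which is negative exactly when $\chi M^{2/N}>\Lambda_N^*$. By approximation, there are $\varepsilon>0$ and nonnegative radial $\rho,\psi\in C_c^\infty(\mathbb R^N)$ with $\int\rho=M$ and $\mathcal E_\varepsilon(\rho,\psi)<0$.

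For large $R$, the functions $n_0(x):=R^N\rho(Rx)$ and $c_0(x):=R^{N-2}\psi(Rx)$ are supported in $\Omega$, and $\int_\Omega n_0=M$. Since $\Psi(n)\le\frac{1+\varepsilon}{a(1+a)\chi}n^{1+a}+C$,
$$\mathcal F(n_0,c_0)\le R^{N-2}\mathcal E_\varepsilon(\rho,\psi)+\tfrac12R^{N-4}\int\psi^2+C\longrightarrow-\infty\qquad(R\to\infty).$$
For large $R$ we thus have $\mathcal F(n_0,c_0)<-C_*$, and the corresponding solution cannot be bounded. ∎
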